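# Barotropic wormholes in Unimodular Gravity and General Relativity: a sharp anisotropy threshold and perfect-fluid solutions beyond spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which barotropic sources can sustain a static traversable wormhole with two asymptotically flat ends in Unimodular Gravity (UG), allowing an arbitrary redshift function. For spherical symmetry and $p_r=\alpha\rho$, $p_t=\beta p_r$, such a wormhole exists if and only if $\alpha\neq-1$ and $(1+\alpha\beta)/(1+\alpha)<3/4$. Throughout this region the exotic matter can be confined to a compact set.

Isotropic matter lies beyond this threshold, in agreement with a known no-go theorem. We prove that the obstruction disappears without spherical symmetry. We construct smooth, static, asymptotically flat wormholes in General Relativity (GR) whose only source is a compactly supported barotropic perfect fluid with nonnegative pressure. The fluid forms a ring along which the density alternates in sign. In UG the same geometries are sustained by $p=\alpha\rho$ for every $\alpha\neq-1$.

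## I. Introduction

How strongly does the matter in a spacetime restrict its geometry? In GR the metric fixes the whole energy–momentum tensor. UG retains only the trace-free field equations [1,2], and the source may exchange energy and momentum with an effective vacuum term. One equation of state can therefore allow different geometries in the two theories.

Traversable wormholes [3] make this question concrete. Barotropic UG wormholes were studied in [4,5], and they must violate the null energy condition [5,6]. Bosquez, Pastén, Cataldo and Cruz [7] compared the two theories for

$$p_r=\alpha\rho,\qquad p_t=\beta p_r,\tag{1}$$

assuming spherical symmetry and zero redshift. In terms of

$$\sigma=\frac{1+\alpha\beta}{1+\alpha},$$

their wormholes exist for $\sigma<1/2$ and contain a finite amount of exotic matter for $|\sigma|<1/2$. The source is conserved on the curve $\beta=-(1+\alpha)/2\alpha$. Later work on nonconservative UG has also considered spherical metrics [8]. In GR, Eq. (1) with nonzero redshift was analyzed in [9,10].

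The isotropic fluid is missing from all these families of asymptotically flat wormholes. It is excluded at zero redshift [11], and Bronnikov, Baleevskikh and Skvortsova excluded it for every static spherical wormhole with two flat ends [12]. (A spherical counterexample was proposed in [13], but the theorem holds for metrics that are twice differentiable across the throat.) This leaves two questions. How much anisotropy does a spherical wormhole need? Is any needed without spherical symmetry?

We answer both. Section II shows that the exact spherical threshold in UG is $\sigma=3/4$. Section III contains the main result, the existence of perfect-fluid wormholes in GR and hence in UG. To our knowledge these are the first smooth static examples with two flat ends. Section IV compares the two theories, and the appendices contain the existence proof.

Our starting point is the flat ring wormhole [14], whose singular ring has previously been smoothed with anisotropic string matter [15]. Rings of alternating sign occur in solutions of semilinear elliptic equations [16], and curvature generated by rapid oscillations is familiar from high-frequency backreaction [17]. We also use DeTurck's gauge fixing [18].

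## II. Spherical wormholes with arbitrary redshift

We use signature $(-,+,+,+)$ and $\kappa=8\pi G$. The UG equations are equivalent to

$$G_{\mu\nu}+\Lambda_{\rm int}\,g_{\mu\nu}=\kappa T_{\mu\nu}\tag{2}$$

with a free function $\Lambda_{\rm int}$, which is constant exactly when the source is conserved. Consider

$$ds^2=-N(l)^2dt^2+dl^2+r(l)^2d\Omega^2,$$

with positive $C^2$ functions $N,r$ on $\mathbb R$. Asymptotic flatness means that $r'\to\pm1$, $N\to N_\pm>0$ and $rN'\to0$ as $l\to\pm\infty$. Equation (2) reduces to

$$\kappa(\rho+p_r)=-\frac{2N}{r}\Big(\frac{r'}{N}\Big)',\qquad
\kappa(\rho+p_t)=\frac{N''}{N}+\frac{N'r'}{Nr}-\frac{r''}{r}+\frac{1-r'^2}{r^2}.$$

If $\alpha=-1$, then $r'/N$ is constant and there is no wormhole. Otherwise the first equation defines $\rho$, and Eq. (1) imposes only $\rho+p_t=\sigma(\rho+p_r)$. Put

$$A=r',\qquad B=\frac{rN'}{N}+(2\sigma-1)r',\qquad \Psi=-\frac{\kappa r^2}{2}(\rho+p_r),\qquad d\tau=\frac{dl}{r}.$$

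The field equations become

$$\begin{aligned}
A_\tau&=AB-(2\sigma-1)A^2+\Psi,\\
B_\tau&=2\sigma(3-4\sigma)A^2+2(3\sigma-1)AB-B^2-1 .
\end{aligned}\tag{3}$$

The function $\Psi(\tau)$ is free, because conservation is not imposed.

### A. The obstruction

Suppose $\sigma\ge3/4$. Then $B$ tends to $-(2\sigma-1)<0$ at the left end and to $2\sigma-1>0$ at the right end. However, Eq. (3) gives $B_\tau\le-1$ at every zero of $B$. Thus $B$ cannot pass from negative to positive values, and no wormhole exists. The case $\sigma=1$ is the flat-end theorem of [12].

### B. Solutions below the threshold

Suppose $\sigma<3/4$. Choose smooth, even, nonnegative functions $\omega_0,\omega_1$ supported in $[-1,1]$, with $\omega_0(0)=1$, $\omega_1(0)=0$ and $\int_0^1\omega_1=1$. For any $\Psi_0>0$, solve Eq. (3) with $A(0)=B(0)=0$ and

$$\Psi=\Psi_0\,\omega_0(\tau/d)+\frac cd\,\omega_1(\tau/d),\qquad c,d>0 .$$

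In the variable $\tau/d$ this is a regular perturbation problem. Hence $(A,B)|_{\tau=d}\to(c,0)$ as $d\to0$, uniformly for bounded $c$. The radial component of the Einstein tensor is given by

$$r^2G^l{}_l=(3-4\sigma)A^2+2AB-1 .$$

For small $d$, the intermediate value theorem gives $c=(3-4\sigma)^{-1/2}+o(1)$ for which this vanishes at $\tau=d$, with $A(d)>0$.

For $\tau\ge d$ there is no matter, so $\Lambda_{\rm int}=-G^l{}_l$ is constant and therefore zero. The metric continues as an outgoing Schwarzschild end. The functions $A,B$ are odd, so the other end is identical. Finally, $A_\tau(0)=\Psi_0>0$ is the flaring-out condition. We have shown:

*A static, spherical, asymptotically flat UG wormhole obeying Eq. (1) exists if and only if $\alpha\ne-1$ and $\sigma<3/4$. It can then be chosen smooth, with compactly supported matter.*

## III. Isotropic wormholes: geometry and source structure

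Write a general static metric as

$$ds^2=-e^{2\epsilon u}dt^2+e^{-2\epsilon u}g,$$

where $g$ is a Riemannian 3-metric and $\epsilon>0$ is a constant. By the standard conformal reduction [19], it solves the Einstein equations for a perfect fluid at rest if

$$E\equiv{\rm Ric}(g)-2\epsilon^2du\otimes du-4W(u)\,g=0,\qquad
S\equiv\Delta_gu-\epsilon^{-2}W'(u)=0\tag{4}$$

for some function $W$. The pressure and density are

$$\kappa p=-2We^{2\epsilon u},\qquad \kappa\rho=(2W'/\epsilon+6W)e^{2\epsilon u}.\tag{5}$$

### A. The ring geometry

For a large integer $n$, set $\epsilon=n^{-1/8}$, $L=\epsilon n$ and $z=n\phi$, where $\phi$ is the azimuth. For a complex coordinate $\eta$, define

$$Z=L+\tfrac12\eta^2,\qquad X_0={\rm Re}\,Z/L,\qquad \Sigma=\{\eta:X_0>0\}.$$

Here ${\rm Re}\,Z$ and ${\rm Im}\,Z$ are the cylindrical radius and height. The metric $|\eta|^2|d\eta|^2+\epsilon^2X_0^2dz^2$ describes a double cover of Euclidean space, branched along a circle of radius $L$. With the axis $\partial\Sigma$ included, it has topology $\mathbb R\times S^2$ and two flat ends. Its only singularity is the cone angle $4\pi$ at $\eta=0$ [14].

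To replace this singularity by a fluid, consider

$$g_1=e^{2P}h+\epsilon^2X^2dz^2,\qquad u_0=a\cos z,\qquad P=-\tfrac14\epsilon^2a^2\cos2z,\tag{6}$$

where the metric $h$ and the functions $X,a$ are defined on $\Sigma$. Take $W\simeq-u^2/2+\epsilon^2w(u)$, and $X\simeq1+\epsilon^2Y$ near the ring. Let $\langle\cdot\rangle$ denote the average over $z$, and define

$$f(a)=2\langle w(a\cos z)\rangle+a^4/8.\tag{7}$$

The leading terms of Eq. (4), computed exactly in Eq. (B6), are

$$K_h=-a^2,\qquad \Delta_hY=2a^2Y-2f(a),\qquad \Delta_ha=f'(a)-2aY,\tag{8}$$

together with $(\nabla^2Y+da\otimes da)^\circ=0$. Here $K_h$ is the Gauss curvature and $\circ$ denotes the trace-free part. The first equation shows that the oscillating fluid supplies negative curvature, as an angle excess requires.

### B. The core of the ring

We solve these equations by prescribing the amplitude. Let

$$h_0=ds^2+b(s)^2d\psi^2,\qquad a_0=a_*\,{\rm sech}\,s,\qquad b''=a_0^2b,\quad b(0)=0,\quad b'(0)=1.$$

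The limit $b'(\infty)$ is finite and continuous in $a_*$. It equals $1$ at $a_*=0$ and is at least $1+a_*^2\int_0^\infty s\,{\rm sech}^2s\,ds$. We fix $a_*>0$ so that $b'(\infty)=2$. In a suitably normalized isothermal coordinate $\eta$, we then have $s\sim|\eta|^2/2$, and $h_0$ approaches $|\eta|^2|d\eta|^2$ exponentially in $s$.

The trace-free equation is solved by

$$Y_0'=b\int_s^\infty\frac{a_0'^2}{b}\,ds,\qquad Y_0(\infty)=0.\tag{9}$$

Since $a_0$ is monotone, we can define $f$ by $f(a_0)=a_0^2Y_0-\frac12\Delta Y_0$, where $\Delta=\Delta_{h_0}$. The identity

$${\rm div}\,(\nabla^2Y+da\otimes da)^\circ=\tfrac12d\Delta_hY+K_h\,dY+\Delta_ha\,da\tag{10}$$

then gives the third equation in (8).

The function $f$ is smooth on $(0,a_*]$, including the endpoint, because the profiles are smooth and even in $s$ and $a_0''(0)\neq0$. Extend it smoothly beyond $a_*$ and evenly to $a<0$. We have

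$$f'(a_0)/a_0=2\tanh^2s-1-(b'/b)\tanh s+2Y_0,\qquad a_0\,\partial_{a_0}=-\coth s\;\partial_s .$$

Thus $f'(a)/a\to1$ as $a\to0$, and all its derivatives with respect to $\log a$ tend to zero.

Equation (7) is Schlömilch's integral equation [20], with solution

$$w(u)=\frac u2\int_0^{\pi/2}\Big[f'(u\sin\vartheta)-\tfrac12u^3\sin^3\vartheta\Big]d\vartheta .\tag{11}$$

It follows that $f$ and $w$ are even, of class $C^2$, and smooth away from zero, with $f''(0)=w''(0)=1$.

### C. The exact solution

Appendices A and B prove that this core can be inserted into the ring geometry and corrected to an exact solution of Eq. (4). The correction changes $f$ by a small smooth function supported in $0<|a|<a_*$, and changes $w$ accordingly through Eq. (11). The final potential is

$$W'(u)=\theta(|u|/\delta)\,[-u+\epsilon^2w'(u)],\qquad W(0)=0,\qquad \delta=e^{-1/\epsilon}.\tag{12}$$

Here $\theta$ is smooth and nondecreasing, vanishes exactly on $(-\infty,1]$, and equals one on $[2,\infty)$. Thus $W$ is smooth, and the region $|u|\le\delta$ is vacuum.

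The solution $u$ is bounded independently of $n$. On its range, $W\le0$, $W''\le-\theta/2$ and $|W|+|W'|=O(\theta)$. Therefore

$$\kappa\,\frac{d\rho}{du}=(2W''/\epsilon+10W'+12\epsilon W)e^{2\epsilon u}<0\qquad(|u|>\delta),$$

so $p$ is a single-valued function of $\rho$. We arrive at the main result.

*For every sufficiently large $n$, the Einstein equations have a smooth static perfect-fluid solution with the following properties.*

1. *The spatial slices are complete, have topology $\mathbb R\times S^2$, and have two asymptotically flat ends of zero ADM mass.*
2. *The lapse is $1+O(n^{-1/8})$ everywhere, so there is no horizon.*
3. *The density and pressure are smooth and compactly supported, and obey a barotropic law $p=p(\rho)\ge0$.*
4. *The density changes sign $2n$ times along the ring.*

For $|u|\ge2\delta$ the equation of state is approximately the polytrope $p=\kappa\epsilon^2\rho^2/4$, continued to negative densities.

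## IV. Exotic matter and the effective vacuum sector

The spherical solutions of Sec. II have a finite volume integral quantifier [21] for every $\sigma<3/4$. On each side of a throat of radius $r_0$,

$$\mathcal I=4\pi\int_{r_0}^\infty(\rho+p_r)r^2dr=-\frac{8\pi}{\kappa}\int_0^d\Psi Ar\,d\tau\;\longrightarrow\;-\frac{4\pi r_0}{\kappa(3-4\sigma)}\qquad(d\to0).$$

Thus the divergent region of [7], and the absence of solutions there for $1/2\le\sigma<3/4$, both come from the zero-redshift assumption.

For conserved matter obeying Eq. (1), the phase-plane analysis of Kim and Lee [10] gives the necessary conditions $\alpha(1+\alpha)>0$ and $\sigma<3/4-\alpha/(1+\alpha)$. The UG region is strictly larger.

In [7], conservation is equivalent to equality of $\Lambda_{\rm int}$ at the throat and at infinity. This criterion also depends on zero redshift. Our solutions have $\Lambda_{\rm int}=0$ outside the matter and

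$$r_0^2\Lambda_{\rm int}(r_0)=1-\frac{2\alpha\Psi_0}{1+\alpha}.$$

If $\alpha(1+\alpha)>0$, we can choose $\Psi_0$ to make this vanish. The source is nevertheless not conserved. Conservation would be a regular homogeneous linear ODE for $\rho$, which has no nonzero solution of compact support.

Finally, let $(\rho,p)$ be the fluid of Sec. III. For any $\alpha\ne-1$, the same metric solves Eq. (2) with

$$\rho_{\rm UG}=\frac{\rho+p}{1+\alpha},\qquad p_{\rm UG}=\alpha\rho_{\rm UG},\qquad \Lambda_{\rm int}=\kappa\,\frac{\alpha\rho-p}{1+\alpha}.$$

All three functions have compact support. Hence the whole isotropic line $\beta=1$, $\alpha\neq-1$ supports UG wormholes with a finite amount of exotic matter.

## V. Conclusions

We have found the exact existence region for spherical UG wormholes obeying Eq. (1). We have also shown that neither UG nor GR requires pressure anisotropy for a static, asymptotically flat wormhole.

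Exotic matter remains necessary, and our fluid has regions of negative density. Its equation of state in GR is produced by the construction and is not prescribed in advance. We make no claim of dynamical stability. Nonspherical wormholes with $\sigma\ge3/4$ and $\sigma\ne1$ are not covered by our results.

## Appendix A: Linear perturbations of the core

Let $\{\eta\}=(C_0^2+|\eta|^2)^{1/2}$, where $C_0$ is a large fixed constant. Let $\mathcal B$ be the space of functions $F$, even in ${\rm Re}\,\eta$ and in ${\rm Im}\,\eta$, with $\{\eta\}^{100}F\in L^4(d^2\eta)$.

Put $h=e^{2v}h_0$, $Y=Y_0+y$ and $a=a_0+a_1$. Replace $f$ by $f+f_1$, with $f_1\in C_c^\infty(0,a_*)$ extended evenly. The linearization of Eq. (8) is

$$\begin{aligned}
&\Delta v-2a_0^2v-2a_0a_1,\\
&\Delta y-2v\Delta Y_0-2a_0^2y+2a_1\Delta a_0+2f_1(a_0),\\
&\Delta a_1-2v\Delta a_0+2a_0y-[f''(a_0)-2Y_0]a_1-f_1'(a_0).
\end{aligned}\tag{A1}$$

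We parametrize the perturbations by $\mathbf x=(F_1,F_2,F_3,c,f_1)$, where $F_i\in\mathcal B$ and $\int F_1\,dA=0$. The functions $v,y$ are the logarithmic potentials of $F_1,F_2$, normalized by $v(\infty)=0$ and $y(0)=c$. We set $a_1=(\Delta-1)^{-1}F_3$, an inverse that is bounded by the argument of Sec. B.1.

The operator (A1) then has the form

$$\mathcal L_0\mathbf x=(F_1,F_2,F_3)-\mathcal K_0\mathbf x .$$

For $f_1$ in a finite-dimensional space, $\mathcal K_0$ is compact. Indeed, $v,y$ grow at most logarithmically and have Gaussian coefficients, while the remaining coefficients of $a_1$ tend to zero at infinity. The range is therefore closed and has finite codimension. We show that finitely many choices of $f_1$ make $\mathcal L_0$ surjective.

Suppose a functional annihilates the range for all $f_1$. Represent it as integration against a triple $(y,v,-a_1)$ with the above symmetries. The system (A1) is symmetric in this pairing, so $(v,y,a_1)$ solves its homogeneous equations with $f_1=0$. By elliptic estimates it is smooth and polynomially bounded.

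Testing against $F_2$ and $c$ shows that $v$ is the potential of a rapidly decaying source of zero integral. Thus $v\to0$ at infinity. Testing against $F_1$ shows that $y$ is a constant plus the potential of a rapidly decaying source. Testing against $f_1$ gives

$$\int[2vf_1(a_0)+a_1f_1'(a_0)]\,dA=0.\tag{A2}$$

Only the modes $\cos j\psi$ with even $j$ occur. For the rest of this appendix we drop the subscript $0$ and write $x=\log|\eta|$ and $H=b'$. Then

$$\partial_x=b\,\partial_s,\qquad 1\le H<2,\qquad H_x=a^2b^2,\qquad Y_{xx}=2HY_x-a_x^2 .$$

### 1. The radial mode

Put $m=b^2a_1/a_x$. Equation (A2) gives $m_x=2b^2v$, and the first equation of (A1) becomes $v_{xx}=(a^2m)_x$. Both $v_x$ and $a^2m$ vanish as $x\to\infty$, so $v_x=a^2m$. In particular, $m\to0$ as $x\to-\infty$.

Since $(mv)_x=2b^2v^2+a^2m^2\ge0$, we obtain $mv\ge0$ and hence $(v^2)_x\ge0$. The condition $v(\infty)=0$ forces $v=0$. The first equation then gives $a_1=0$, and the third gives $y=0$.

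### 2. The modes $j\ge2$

By Eq. (10), the linearization of $(\nabla^2Y+da\otimes da)^\circ$ is divergence free. Its components are therefore harmonic in $(x,\psi)$. The mixed component is proportional to $y_x-Hy-vY_x+a_xa_1$. This tends to zero at both ends of the $x$ axis, so it vanishes identically.

Write $a_1=ta_x$ and $y=tY_x+b\Theta$. The relation just obtained becomes

$$v=t_x+Ht+\Gamma,\qquad \Gamma=b\Theta_x/Y_x .$$

With $D=t_{xx}-j^2t$, the last two equations of (A1) read

$$(b\Theta)_{xx}-j^2b\Theta+DY_x=2\Gamma Y_{xx}+2a^2b^3\Theta,\qquad Da_x=2\Gamma a_{xx}-2ab^3\Theta .$$

Eliminating $D$ gives

$$\Theta_{xx}+2\Big(H+\frac{a_{xx}}{a_x}-\frac{Y_{xx}}{Y_x}\Big)\Theta_x=\Big[j^2-H^2+a^2b^2\Big(1-\frac{2Y'}{a|a'|}\Big)\Big]\Theta .\tag{A3}$$

The ratio $\tanh s/b$ decreases, because its numerator is concave, its denominator is convex, and both vanish at zero. Since $|a'|=a\tanh s$, it follows that $(a|a'|/b)'\le-2a'^2/b$. Integrating and using Eq. (9) gives $2Y'\le a|a'|$. The bracket in Eq. (A3) is therefore positive.

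At the origin $\Theta=O(s^{j-1})$. At infinity $\Theta\to0$, because $y$ is bounded and $tY_x=O(aa_1)$. The maximum principle gives $\Theta=0$, and then $D=0$. Regularity at the origin leaves $t\propto e^{jx}$, so $v\propto(j+H)e^{jx}$. Decay of $v$ forces $t=0$.

The annihilator is thus zero. We fix a finite-dimensional space of functions $f_1$ for which $\mathcal L_0$ is surjective. Its kernel is finite dimensional, so it has a bounded right inverse.

## Appendix B: Construction of the exact solution

Constants in $\lesssim$ and $O(\epsilon^q)$ are independent of $\epsilon$. We use the standard interior $W^{2,p}$ estimates and maximum principles [22].

### 1. Norms and model operators

Define

$$\chi=1-\theta(\epsilon|\eta|)^2,\qquad \mathcal T=\{|\eta|\le2/\epsilon\},\qquad \Omega=\{\eta\}^{100}(1+1/X_0)^{100},$$

and the length scales

$$\ell=\epsilon X_0,\qquad \lambda^{-2}=\chi+(1-\chi)\ell^{-2}.$$

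On $\mathcal T$ we have $X_0=1+O(\epsilon^5)$. Multiply $a_0$, $Y_0$ and $h_0-|\eta|^2|d\eta|^2$ by $\chi$, keeping the same names. This truncation and the cutoff in Eq. (12) produce errors smaller than any power of $\epsilon$ in the norm below.

We work on $\Sigma\times(\mathbb R/2\pi\mathbb Z)$ with reference metric $\hat g=h_0+\ell^2dz^2$. All fields are invariant under $\eta\to\bar\eta$, $\eta\to-\eta$ and $z\to-z$. Under $z\to z+\pi$, metrics are invariant and $u$ changes sign. For $\mu=\ell$ or $\lambda$, set

$$\|F\|=\|\Omega F\|_{L^4(d^2\eta\,dz)},\qquad \|F\|_\mu=\|\mu^{-2}F\|+\|\mu^{-1}\nabla F\|+\|\nabla^2F\| .$$

Let $\mathcal D=\Delta+\ell^{-2}\partial_z^2$. It acts on tensors componentwise, in the orthonormal frame along ${\rm Re}\,\eta$, ${\rm Im}\,\eta$ and $z$. The following operators have uniformly bounded inverses:

- $\mathcal D$ on fields of zero average, from $\|\cdot\|$ to $\|\cdot\|_\ell$;
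- $\mathcal D+\chi\epsilon^{-2}$ on the $z$-harmonics of order at least three, with the same norms;
- $\Delta-\lambda^{-2}$ on $z$-independent functions, from $\|\cdot\|$ to $\|\cdot\|_\lambda$.

To see this, note that $\mu^2\Delta$ is the Laplacian of the complete metric $\mu^{-2}h_0$, whose heat semigroup is a contraction on $L^4$. After multiplication by $\mu^2$, the three operators generate semigroups of norm $O(e^{-t})$, $O(e^{-7t})$ and $O(e^{-t})$. For the second we used $\chi X_0^2\le2$.

They are therefore invertible on unweighted $L^4$ of the rescaled metric, and interior estimates at scale $\mu$ control two derivatives. The logarithms of $\mu$, $\{\eta\}$ and $\Omega$ have small first and second derivatives at scale $\mu$, once $C_0$ is large and $\epsilon$ is small. Conjugation by the required weight is thus a small perturbation. The same argument works with the weight $\{\eta\}^{100}$ in place of $\Omega$.

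Let $[F]$ denote the scale-invariant $W^{2,4}$ norm on the cell formed by a disc of radius $\ell$ and the $z$ circle. It is a function of position and controls $|F|+\ell|\nabla F|$. A cell has $\eta$-area comparable to $\ell^2/\{\eta\}^2$. Rescaling and the Sobolev inequality give

$$[F]\lesssim\epsilon^{3/2}\Omega^{-1/2}\|F\|_\ell,\qquad [a_1]+|\nabla a_1|\lesssim\Omega^{-1/2}\|a_1\|_\lambda .\tag{B1}$$

### 2. Unknowns and equations

Even functions on $\Sigma$ are functions of $Z$ in a half-plane. Let $\mathcal G^\pm$ be the Neumann and Dirichlet potentials there, with kernels

$$\frac1{2\pi}\big(\log|Z-Z'|\pm\log|Z+\bar Z'|\big).$$

Take $\mathbf x$ as in Appendix A, now with $F_i$ defined on $\Sigma$ and measured by $\|\cdot\|$. Set

$$y=\mathcal G^-F_2+c'X_0,\qquad v=\mathcal G^+F_1+\log(1+\epsilon^2c'),\qquad a_1=(\Delta-\lambda^{-2})^{-1}F_3,\tag{B2}$$

where $c'$ is fixed by $y|_{\eta=0}=c$. The kernels and the condition $\int F_1dA=0$ give

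$$|v|\lesssim\|\mathbf x\|,\qquad |c'|+|y|/X_0\lesssim|\log\epsilon|\,\|\mathbf x\| .$$

Near the axis we used $\log(|Z+\bar Z'|/|Z-Z'|)\le2\,{\rm Re}\,Z/|Z-Z'|$.

Define

$$h=e^{2v}h_0,\qquad Y=Y_0+y,\qquad X=X_0+\epsilon^2Y,\qquad a=a_0+a_1,\qquad \bar g=h+\epsilon^2X^2dz^2 .$$

With $g_1,u_0$ from Eq. (6), we seek $g=g_1+k$ and $u=u_0+u_1$. Here $\langle k\rangle=0$, and $u_1$ contains only odd harmonics of order at least three. We restrict the unknowns to

$$\|\mathbf x\|\le\epsilon^{1/2},\qquad\|k\|_\ell\le\epsilon,\qquad\|u_1\|_\ell\le\epsilon^{-1/4}.\tag{B3}$$

Equation (B1) and interior estimates imply

$$\begin{gathered}
{}[v]\lesssim\epsilon^{1/2},\qquad[X/X_0-1]\lesssim\epsilon^2,\qquad [a]+|\nabla a|\lesssim\Omega^{-1/2},\\
{}[k]\lesssim\epsilon^{5/2}\Omega^{-1/2},\qquad[g-\bar g]\lesssim\epsilon^2\Omega^{-1/2},\qquad[u_1]\lesssim\epsilon^{5/4}\Omega^{-1/2}.
\end{gathered}\tag{B4}$$

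In particular, $|\nabla X|/X\lesssim\epsilon/X_0$. Below, spare factors of $\Omega^{-1/2}$ absorb the powers of $X_0^{\pm1}$ in nonlinear terms.

Temporarily replace $W$ by $\chi W$ in $E$ and $S$. Let $\nu=(\epsilon X)^{-1}\partial_z$, and let $V={\rm div}\,k-\frac12d\,{\rm tr}\,k$, computed with $\hat g$. We solve

$$\begin{gathered}
\mathcal E\equiv e^{2v}\Big(-\tfrac12\langle{\rm tr}_hE-E_{\nu\nu}\rangle,\;-\epsilon^{-2}X\langle E_{\nu\nu}\rangle,\;2\langle S\cos z\rangle\Big)=0,\\
E_{ij}-\langle E_{ij}\rangle-\hat\nabla_{(i}V_{j)}=0,\qquad S-2\langle S\cos z\rangle\cos z=0 .
\end{gathered}\tag{B5}$$

### 3. Estimates and the fixed point

First take $k=u_1=0$ and $W=-u^2/2+\epsilon^2w$. Define

$$\dot P=\nu(P)=\frac{\epsilon a^2\sin2z}{2X},\qquad \varpi=\frac{X^{-2}-\chi}{\epsilon^2},\qquad J=2\dot P^2+\epsilon^2[2\varpi u_0^2+4\chi w(u_0)].$$

Let $A,B$ be indices on $\Sigma$, and let $\nabla^P$ be the connection of $e^{2P}h$. The Gauss–Codazzi equations give, exactly,

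$$\begin{aligned}
E_{\nu\nu}&=-e^{-2P}\frac{\Delta_hX}{X}-J,\qquad E_{\nu A}=\dot P\,\frac{\partial_AX}{X},\\
E_{AB}&=\Big[K_h-\Delta_hP+e^{2P}\Big(\frac{a^2}{X^2}-J\Big)\Big]h_{AB}-\frac{\nabla^P_A\nabla^P_BX}{X}-2\epsilon^2\partial_Au_0\,\partial_Bu_0,\\
S&=\frac{e^{-2P}}{X}{\rm div}_h(X\nabla u_0)-\varpi u_0-\frac{a^3}{X^2}\sin z\sin2z-\chi w'(u_0).
\end{aligned}\tag{B6}$$

We also have

$$\varpi=(1-\chi)\ell^{-2}[1+O(\epsilon^2)]+\chi[-2Y+O(\epsilon^2)].$$

Hence $\|J\|+\|E-\langle E\rangle\|\lesssim\epsilon^2$ and $\|S\|\lesssim1$. Put $\tilde f=f+f_1$. Averaging and using Eq. (7) gives, with errors $O(\epsilon)$ in norm,

$$\begin{aligned}
\mathcal E_1&=\Delta v+a_0^2-\chi e^{2v}a^2,\\
\mathcal E_2&=\Delta Y-\chi e^{2v}[2a^2Y-2\tilde f(a)],\\
\mathcal E_3&=\Delta a-(1-\chi)\ell^{-2}a-\chi e^{2v}[\tilde f'(a)-2aY].
\end{aligned}\tag{B7}$$

Now restore $k$ and $u_1$. On each rescaled cell, ${\rm Ric}(g)$ and $\Delta_gu$ are smooth maps from $W^{2,4}$ to $L^4$. Equations (B3) and (B4) therefore give

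$$\begin{aligned}
E(g,u)-E(g_1,u_0)&={\rm Ric}'_{\bar g}k+I+O(\epsilon^3),\\
S(g,u)-S(g_1,u_0)&=(\Delta_{\bar g}+\chi\epsilon^{-2})u_1+O(\epsilon),
\end{aligned}$$

where

$$I_{ij}=-4\epsilon^2\partial_{(i}u_0\,\partial_{j)}u_1+4\chi u_0u_1(g_1)_{ij},\qquad \|I\|\lesssim\epsilon^{7/4}.$$

The $O(\epsilon^3)$ remainder contains the change of the linearized Ricci operator and the term $\chi Wk$, both $O(\epsilon^2\cdot\epsilon)$. It also contains the terms quadratic in $u_1$, which are $O(\epsilon^{5/4}\cdot\epsilon^{7/4})$, and the change of $\epsilon^2w$, which is $O(\epsilon^{15/4})$. The bound survives multiplication by $X$.

The averages of ${\rm Ric}'_{\bar g}k$ and $I_{\nu\nu}$ vanish, and $(\Delta_{\bar g}+\chi\epsilon^{-2})u_1$ has no first harmonic. Thus Eq. (B7) still holds with error $O(\epsilon)$. The term in $V$ cancels the second-order terms of ${\rm Ric}'_{\hat g}k$ other than the Laplacian. Since $[\bar g-\hat g]\lesssim\epsilon^{1/2}$ and $f''$ is uniformly continuous on bounded sets, the system (B5) takes the form

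$$\mathcal L_\epsilon\mathbf x=o(\epsilon^{1/2}),\qquad \mathcal Dk=O(\epsilon^{3/2}),\qquad(\mathcal D+\chi\epsilon^{-2})u_1=O(1),\tag{B8}$$

uniformly on the set (B3). Here $\mathcal L_\epsilon\mathbf x=(F_1,F_2,F_3)-\mathcal K_\epsilon\mathbf x$. The operator $\mathcal K_\epsilon$ is $\chi$ times the expression for $\mathcal K_0$, evaluated on (B2), with the small constant in $v$ moved to the error.

Extend $\mathcal K_\epsilon$ to sources in $\mathcal B$ by restricting them to $\Sigma$. We claim that $\mathcal K_\epsilon\to\mathcal K_0$ in operator norm. We have $|Z-Z'|=|\eta-\eta'||\eta+\eta'|/2$, and the image term contributes a constant up to $o(1)$ on $\mathcal T$. So $v,y$ converge there to the planar potentials. The two versions of $a_1$ differ by a bounded solution of $(\Delta-1)F=0$ on $|\eta|<1/\epsilon$, which tends to zero on compact sets. Both are bounded in the weighted norm on $\mathcal T$, and their coefficients vanish at infinity. This proves the claim.

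The functional $\int F_1dA$ also converges in norm. By Appendix A, $\mathcal L_\epsilon$ therefore has a uniformly bounded right inverse respecting $\int F_1dA=0$. Since $\mathcal K_\epsilon\mathbf x$ is supported in $\mathcal T$, this inverse preserves support in $\Sigma$ and the weight $\Omega$.

Applying the three inverses to Eq. (B8) defines a map of the set (B3) into itself for small $\epsilon$. This set is convex, and it is compact and metrizable in the weak topology. Weak convergence implies local $C^1$ convergence of the fields, and the equations are affine in second derivatives. The map is therefore weakly continuous. The Schauder–Tychonoff theorem gives a fixed point, which solves Eq. (B5).

### 4. Removal of the spatial cutoff

We now have $\Delta_gu=\epsilon^{-2}\chi W'(u)$. Outside a large fixed disc in $\Sigma$, and for small $\epsilon$,

$$uW'(u)\ge-(1-\epsilon^2/2)u^2,\qquad |g-\bar g|\le\epsilon^2/100 .$$

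The first inequality uses $w''(0)=1$. Since $Y_0\le0$, we also have $X\le1+\epsilon^2/100$ on $\mathcal T$. For any function $F$ of zero average, Wirtinger's inequality then gives

$$\oint\Big(|\nabla F|_g^2+\frac{\chi W'(u)}{\epsilon^2u}F^2\Big)\sqrt g\,dz\ge\frac14\oint F^2\sqrt g\,dz$$

over points of $\mathcal T$ outside that disc. Outside $\mathcal T$ the left side is nonnegative.

Let $s_1$ be the value of $s$ at $|\eta|=1/(2\epsilon)$, and put $\Phi=\frac14\min(s,s_1)$. Multiply the equation by $e^{2\Phi}u$, integrate, and apply the inequality to $F=e^\Phi u$. Since $|\nabla\Phi|_g^2\le1/8$, we obtain $\int_{\mathcal T}e^{2\Phi}u^2\lesssim\epsilon^{-2}$.

Together with $|\nabla u|\lesssim\epsilon^{-1}$, this gives $|u|\le e^{-c_0/\epsilon^2}<\delta$ for $1/\epsilon\le|\eta|\le2/\epsilon$, with a fixed $c_0>0$. Outside $\mathcal T$, $u$ is harmonic and tends to zero at the axis and at infinity. Hence $|u|<\delta$ there too. Thus $W(u)=W'(u)=0$ wherever $\chi\ne1$, and the cutoff has no effect.

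### 5. The remaining Einstein equations

Equation (B5) and the symmetry $z\to-z$ give

$$E_{ij}=q_{ij}+\hat\nabla_{(i}V_{j)},$$

where $q=\langle E\rangle$ is an $h$-trace-free tensor on $\Sigma$. Since $S=0$, the Bianchi identity implies

$$\mathcal J_g(E,\Xi)\equiv\int\big(E-\tfrac12({\rm tr}_gE)g\big)\cdot L_\Xi g\;d{\rm vol}_g=0\tag{B9}$$

for compactly supported vector fields $\Xi$. This holds for $W^{2,4}$ metrics by approximation. Write $\|\cdot\|_2$ for the $L^2(\hat g)$ norm, and let $\mathcal N=\|\Omega^{-1/4}q\|_2$, which is finite. For any symmetric tensor $F$, Eq. (B4) gives

$$|\mathcal J_g(F,\Xi)-\mathcal J_{\bar g}(F,\Xi)|\lesssim\epsilon^2\int\Omega^{-1/2}|F|\,(|\nabla\Xi|+|\Xi|/\ell).\tag{B10}$$

First take $\Xi=V$, which is allowed by its decay. Since $\langle V\rangle=0$, we have $\mathcal J_{\bar g}(q,V)=0$ and $\|V/\ell\|_2\lesssim\|\nabla V\|_2$. Moreover,

$$\mathcal J_{\hat g}(\hat\nabla_{(i}V_{j)},V)=\int\big(|\hat\nabla V|^2-\widehat{\rm Ric}(V,V)\big),\qquad|\widehat{\rm Ric}|\lesssim\epsilon^2\ell^{-2}.$$

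Replacing $\hat g$ by $g$ changes this by $O(\epsilon^{1/2})\|\nabla V\|_2^2$. Equations (B9) and (B10) give $\|\nabla V\|_2\lesssim\epsilon^2\mathcal N$, and hence $\|\Omega^{-1/4}E\|_2\lesssim\mathcal N$.

Next we construct a field $\Xi$ on $\Sigma$ with $(L_\Xi h)^\circ=\Omega^{-1/2}q$. The coordinate $\zeta$ defined by $\eta=2\sqrt L\sinh(\zeta/2\sqrt L)$ identifies $\Sigma$ with the strip $|{\rm Im}\,\zeta|<\pi\sqrt L/2$. The equation prescribes $\partial_{\bar\zeta}\Xi^\zeta$. Extend this datum antiperiodically across the strip and convolve it with $[\pi\sqrt L\sinh(\zeta/\sqrt L)]^{-1}$.

The kernel is uniformly bounded in $L^1+L^\infty$, and Plancherel's identity controls the gradient of $\Xi^\zeta$ in $L^2$. The weights absorb the change of coordinates, since $1\lesssim|d\eta/d\zeta|\lesssim\{\eta\}$. We obtain

$$\|\Omega^{-1/5}(|\nabla\Xi|+|\Xi|)\|_2\lesssim\mathcal N .$$

This field is also allowed in Eq. (B9). At infinity, $\Xi=O(1)$ and $Xq=O(|Z|^{-2})$ in the mean, so a cutoff at large radius contributes nothing in the limit.

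Near the axis, write $h=e^{2\gamma}|d\zeta|^2$. Up to terms vanishing there to high order, the integrand of Eq. (B9) is proportional to ${\rm Re}(Q\,\partial_{\bar\zeta}\Xi^\zeta)$, where $Q=X_{\zeta\zeta}-2\gamma_\zeta X_\zeta$. Reflect $X$ oddly and $\gamma$ evenly across the axis. Both remain in $W^{2,4}_{\rm loc}$, and $Q$ becomes antiperiodic. In distributions,

$$Q_{\bar\zeta}=(X_{\zeta\bar\zeta})_\zeta-2\gamma_\zeta X_{\zeta\bar\zeta}-2\gamma_{\zeta\bar\zeta}X_\zeta .$$

Both $X_{\zeta\bar\zeta}$ and $\gamma_{\zeta\bar\zeta}$ vanish to high order at the axis in the weighted $L^4$ sense. After integration by parts, a cutoff near the axis therefore also contributes nothing in the limit.

For this choice, $\mathcal J_{\bar g}(E,\Xi)$ is comparable to $\mathcal N^2$. Equations (B9) and (B10) give $\mathcal N^2\lesssim\epsilon\,\mathcal N^2$. Hence $q=0$ and $V=0$, so $E=0$.

### 6. The axis and the asymptotic regions

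Expand the kernels in Eq. (B2), using $\int F_1dA=0$ and the reflection symmetry. At each end,

$$e^v=1+\epsilon^2c'+O(|Z|^{-2}),\qquad X/X_0=1+\epsilon^2c'+O(|Z|^{-2}).\tag{B11}$$

Since $E=0$, the Hessian of $X$ with respect to $h$ vanishes to high order at the axis in $L^4$. The continuous function $|\nabla X|_h$ is thus constant on each component of the axis. Its limit at infinity shows that the constant is $1/L$.

Restoring $z=n\phi$ gives, near the axis,

$$\bar g=e^{2v}|dZ|^2+(LX)^2d\phi^2,$$

with $X/X_0=e^v$ on the axis. There is no conical singularity. By Hardy's inequality, $\bar g$ extends across the axis as a $W^{1,4}_{\rm loc}$ metric in Cartesian coordinates. The fields $g-\bar g$ and $u$ vanish there to high order. The axis has codimension two and hence zero $H^1$ capacity, so Eq. (4) holds weakly across it.

A $W^{1,4}$ metric in three dimensions has $W^{2,4}$ harmonic coordinates, in which Eq. (4) is an elliptic system [23]. Since $W$ is smooth, elliptic bootstrapping shows that $g$ and $u$ are smooth in the harmonic atlas.

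Finally, Eqs. (B4) and (B11) show that the physical spatial metric is complete and is Euclidean up to $O(r^{-2})$ at both ends. Rescaled elliptic estimates give the corresponding decay of derivatives, so both ADM masses vanish. The matter is confined to $\mathcal T$, and $u$ is uniformly bounded. On the ring, $u=a_*\cos z+o(1)$ in $C^1$ as a function of $z$, which gives the $2n$ sign changes of the density. This proves the result of Sec. III C.

## References

1. A. Einstein, Sitzungsber. Preuss. Akad. Wiss. Berlin, 349 (1919).
2. G. F. R. Ellis, H. van Elst, J. Murugan and J.-P. Uzan, Class. Quantum Grav. **28**, 225007 (2011).
3. M. S. Morris and K. S. Thorne, Am. J. Phys. **56**, 395 (1988).
4. A. S. Agrawal, B. Mishra and P. H. R. S. Moraes, *Unimodular gravity traversable wormholes*, Eur. Phys. J. Plus **138** (2023).
5. M. Cataldo and N. Cruz, Eur. Phys. J. Plus **140**, 1014 (2025).
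6. E. Pastén, M. Bosquez and N. Cruz, arXiv:2602.00524; M. Cataldo, N. Cruz and P. Salgado, arXiv:2603.14718.
7. M. Bosquez, E. Pastén, M. Cataldo and N. Cruz, arXiv:2607.19657.
8. M. H. Alvarenga, R. S. Bufalo and J. C. Fabris, arXiv:2608.17058; A. Idrissov and H. Quevedo, arXiv:2609.13628.
9. J. A. González, F. S. Guzmán, N. Montelongo-García and T. Zannias, arXiv:0906.5590.
10. H.-C. Kim and Y. Lee, arXiv:1905.10050.
11. M. Cataldo, L. Liempi and P. Rodríguez, arXiv:1604.04578.
12. K. A. Bronnikov, K. A. Baleevskikh and M. V. Skvortsova, arXiv:1708.02324.
13. S. Fay, arXiv:1912.12460.
14. D. M. Zipoy, J. Math. Phys. **7**, 1137 (1966); G. W. Gibbons and M. S. Volkov, arXiv:1606.04879 and arXiv:1701.05533.
15. J. C. Feng, J. P. S. Lemos and R. A. Matzner, arXiv:2105.03433; V. P. Frolov, P. Krtouš and A. Zelnikov, arXiv:2305.03887.
16. M. Musso, F. Pacard and J. Wei, J. Eur. Math. Soc. **14**, 1923 (2012).
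17. R. A. Isaacson, Phys. Rev. **166**, 1272 (1968); C. Huneau and J. Luk, Duke Math. J. **167**, 3315 (2018).
18. D. M. DeTurck, Invent. Math. **65**, 179 (1981).
19. R. Beig and B. G. Schmidt, arXiv:gr-qc/0005047.
20. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Ch. XI.
21. M. Visser, S. Kar and N. Dadhich, Phys. Rev. Lett. **90**, 201102 (2003).
22. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Chs. 8 and 9.
23. D. M. DeTurck and J. L. Kazdan, Ann. Sci. Éc. Norm. Supér. **14**, 249 (1981); M. E. Taylor, *Tools for PDE* (AMS, 2000), Ch. 3.
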